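\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[Triangular idempotents and complemented subspaces]{Triangular idempotents and complemented subspaces of $L_1[0,1]$}
\author{Claude}
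\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Acuaviva's theorem that $L_1[0,1]$ has a complemented Schur subspace without the Radon--Nikod\'ym property. The projection is obtained from an explicit strictly triangular idempotent matrix on $\ell_1$ by multiplying each entry by a convolution operator. The same formula gives his second example, a complemented subspace in which $\ell_2$ embeds and $L_1[0,1]$ does not.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Pe\l czy\'nski~\cite{Pel60}, the space $\ell_1$ has, up to isomorphism, only one infinite-dimensional complemented subspace. Lindenstrauss and Rosenthal~\cite{LR} asked whether $L_1[0,1]$ has only two, namely $\ell_1$ and itself. Two partial results limit the possible counterexamples. Such a subspace is isomorphic to $\ell_1$ when it has the Radon--Nikod\'ym property (Lewis and Stegall~\cite{LS}), and to $L_1[0,1]$ when $L_1[0,1]$ embeds in it (Enflo and Starbird~\cite{ES}).

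Acuaviva~\cite{Acu} recently answered the question in the negative by proving the two theorems below. His bound for the norms of the projections is $4+3\sqrt2=8.24\ldots$; the proof given here yields $8.1$. The scalars may be real or complex.

\begin{maintheorem}\label{thm:main}
The space $L_1[0,1]$ admits a Dunford--Pettis projection $P$, of norm at most $8.1$, onto a Schur space without the Radon--Nikod\'ym property. No Banach lattice is isomorphic to this space.
\end{maintheorem}

\begin{maintheorem}\label{thm:non-schur}
The space $L_1[0,1]$ admits a projection $Q$, of norm at most $8.1$, onto a space in which $\ell_2$ embeds and $L_1[0,1]$ does not. This space fails the Schur property, and no Banach lattice is isomorphic to it.
\end{maintheorem}

Our proof rests on a fact about scalar matrices. There is a nonzero idempotent matrix $(k_{ab})$, bounded on $\ell_1$, whose indices carry times $t_a\in[0,1)$ such that $k_{ab}=0$ unless $t_a>t_b$. If $(C_u)_{u>0}$ is any semigroup of contractions on $L_1$, then
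\begin{equation*}
\bigl(k_{ab}\,C_{t_a-t_b}\bigr)_{a,b}
\end{equation*}
is a projection on $\ell_1(L_1)\cong L_1[0,1]$, because the time differences add under matrix multiplication. Every nonzero block is a multiple of a single operator $C_u$ with $u>0$. Both theorems then follow from classical properties of convolution by a Riesz product.

Several ingredients come from~\cite{Acu}: the semigroup of biased signs, its compactness on $L_2$ in the first example, the inequalities of Bonami and Khintchine in the second, and the use of~\cite{dH} to exclude lattices. These convolution operators have a longer history; see Rosenthal~\cite{Ros} and Schachermayer~\cite{Sch}. Our scalar matrix is built by telescoping an approximate identity with geometric weights. This is the familiar retraction from the theory of Besov spaces, and~\cite{Acu} applies it to the resolvents of the semigroup. On Hilbert space, nonzero triangular idempotents with zero diagonal go back to Larson's work on continuous nests~\cite{Lar}, which we do not use.

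The new step is to make a \emph{scalar} projection strictly triangular and to insert the semigroup afterwards. The semigroup is then never integrated. This removes the resolvents, the measurability and continuity arguments, the auxiliary function space, and the null set carrying all the measures at once, all of which are needed in~\cite{Acu}. Moreover, the blocks are dominated by a scalar matrix with bounded column sums, so ordinary summation replaces Liu's two band theorems~\cite{Liu}. Short direct estimates replace Cost\'e's representability theorem and the Enflo--Starbird criterion.

Section~\ref{sec:general} constructs the matrix (Lemma~\ref{lem:matrix}) and the projection (Proposition~\ref{prop:projection}). Theorem~\ref{thm:main} is proved in Section~\ref{sec:schur} and Theorem~\ref{thm:non-schur} in Section~\ref{sec:non-schur}. Section~\ref{sec:similarity} interprets the construction and is not needed for the proofs.

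\section{Preliminaries}\label{sec:prelim}

An operator that maps weakly null sequences to norm-null sequences is called \emph{Dunford--Pettis}. A Banach space has the \emph{Schur property} when its identity operator is Dunford--Pettis. We use two textbook facts; see~\cite[Chapters~III and~V]{DU}. A weakly null sequence in $L_1$ of a probability space is uniformly integrable. A uniformly bounded martingale with values in a space with the Radon--Nikod\'ym property converges almost surely.

Let $m$ be the uniform product probability on the group $G=\{-1,1\}^{\N}$, and write $L_p(G)=L_p(G,m)$. Fix numbers $\theta_j\in(0,1]$, $j\ge1$. For $u>0$, let $\mu_u$ be the product probability on $G$ under which the $j$th coordinate has mean $\theta_j^u$, and put
\begin{equation*}
C_uf(x)=\int_G f(xy)\,d\mu_u(y).
\end{equation*}
As an average of translations, $C_u$ is a positive contraction on $L_1(G)$. For finite $F\subset\N$, put $\chi_F(x)=\prod_{j\in F}x_j$ and $\theta_F=\prod_{j\in F}\theta_j$. Independence gives
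\begin{equation}\label{eq:walsh}
C_u\chi_F=\theta_F^u\,\chi_F.
\end{equation}
The Walsh functions $\chi_F$ form an orthonormal basis of $L_2(G)$ and span a dense subspace of $L_1(G)$. Hence $C_uC_v=C_{u+v}$ for all $u,v>0$.

The assertions about lattices are deduced as in~\cite{Acu}, from the following published result~\cite[Corollary~2.3]{dH}: if a real Banach lattice is isomorphic to a complemented subspace of an $L_1$-space, then it is isomorphic to an $L_1$-space.

\begin{lemma}\label{lem:lattice}
Let $X$ be a complemented subspace of $L_1[0,1]$ which, as a real space, contains no copy of $L_1([0,1];\R)$. If $X$ is isomorphic to a Banach lattice, then it has both the Schur property and the Radon--Nikod\'ym property.
\end{lemma}
\begin{proof}
Over the reals, a complex $L_1$-space or Banach lattice is isomorphic to the square of its real part. For either field, the quoted result therefore makes $X$ real-isomorphic to a separable real $L_1$-space. Its measure is purely atomic, since otherwise $L_1([0,1];\R)$ would embed. So $X$ is finite-dimensional or real-isomorphic to $\ell_1$, and it has both properties.
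\end{proof}

\section{The general construction}\label{sec:general}

The following lemma involves neither $G$ nor the semigroup. Its proof expands the indicator of each interval in terms of indicators of intervals that start strictly later.

\begin{lemma}\label{lem:matrix}
There are a countably infinite set $\D$, numbers $t_a\in[0,1)$ for $a\in\D$, and a nonzero real matrix $(k_{ab})_{a,b\in\D}$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\item\label{it:bounded} $\sum_a\abs{k_{ab}}\le8.1$ for every $b$;
\item\label{it:idempotent} $\sum_ck_{ac}k_{cb}=k_{ab}$ for all $a,b$;
\item\label{it:triangular} $k_{ab}=0$ whenever $t_a\le t_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\ge1$, put $h_n=100^{-n}$ and let $\D_n$ be the partition of $[0,1)$ into intervals $a=[t_a,t_a+h_n)$. Let $\D=\bigcup_{n\ge1}\D_n$. Define contractions on $L_1[0,1)$ by $S_0=0$ and
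\begin{equation*}
S_nf=\sum_{a\in\D_n}\Bigl(\frac1{h_n}\int_{t_a-h_n}^{t_a}f\Bigr)\ind_a\qquad(n\ge1),
\end{equation*}
where $f$ is taken to be zero outside $[0,1)$. Thus $S_n$ spreads the mass of each interval of $\D_n$ evenly over the next one, and discards the mass of the last. In particular,
\begin{equation}\label{eq:shift}
S_n\ind_b=\ind_{(b+h_n)\cap[0,1)}\qquad(b\in\D_j,\ n\ge j).
\end{equation}
For $a\in\D_n$, put $\varphi_a=2^{-n}h_n^{-1}\ind_a$, so that $\norm{\varphi_a}_1=2^{-n}$. The functions in the range of $S_n-S_{n-1}$ are constant on each interval of $\D_n$. We may therefore define the matrix by
\begin{equation}\label{eq:matrix}
(S_n-S_{n-1})\varphi_b=\sum_{a\in\D_n}k_{ab}\varphi_a\qquad(n\ge1,\ b\in\D).
\end{equation}

For~(\ref{it:bounded}), let $b\in\D_j$. The norm of $(S_n-S_{n-1})\varphi_b$ is always at most $2\cdot2^{-j}$. For $n>j$ it is at most $2\cdot2^{-j}h_{n-1}/h_j$, because the two translates of $b$ given by~\eqref{eq:shift} differ by a shift of less than $h_{n-1}$. Hence
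\begin{equation*}
\sum_a\abs{k_{ab}}=\sum_{n\ge1}2^n\norm{(S_n-S_{n-1})\varphi_b}_1
\le2\sum_{n\le j}2^{n-j}+4\sum_{n>j}50^{-(n-1-j)}
\le4+\frac{200}{49}<8.1.
\end{equation*}

For~(\ref{it:idempotent}), note that $S_n\varphi_b\to\varphi_b$ in $L_1[0,1)$ by~\eqref{eq:shift}. Summing~\eqref{eq:matrix} over $n$ gives
\begin{equation*}
\varphi_b=\sum_{c\in\D}k_{cb}\varphi_c,
\end{equation*}
and the series converges absolutely by~(\ref{it:bounded}). In particular, the matrix is nonzero. Given $a\in\D_n$, apply $S_n-S_{n-1}$ to both sides and compare the coefficients of $\varphi_a$. This gives~(\ref{it:idempotent}).

For~(\ref{it:triangular}), observe that $\varphi_b$ vanishes to the left of $t_b$. By the definition of $S_n$, each step function $S_n\varphi_b$ therefore vanishes on the closed interval $[0,t_b]$. If $t_a\le t_b$, evaluating~\eqref{eq:matrix} at $t_a$ gives $k_{ab}=0$.
\end{proof}

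Let $\E=\ell_1(\D;L_1(G))$, and fix numbers $p_b>0$ with $\sum_{b\in\D}p_b=1$. Sending $f=(f_b)\in\E$ to the function $(b,x)\mapsto f_b(x)/p_b$ identifies $\E$ isometrically with $L_1(\D\times G,p\otimes m)$. This probability space is standard and nonatomic, so $\E$ is isometric to $L_1[0,1]$. Define
\begin{equation}\label{eq:projection}
(Pf)_a=\sum_{b\,:\,t_b<t_a}k_{ab}\,C_{t_a-t_b}f_b\qquad(f\in\E,\ a\in\D).
\end{equation}

\begin{proposition}\label{prop:projection}
The operator $P$ is a projection on $\E$ with $\norm P\le8.1$. If $X$ denotes its range, there are $v\in(0,1)$ and operators $A\colon L_1(G)\to X$ and $B\colon X\to L_1(G)$ with $BA=C_v$.
\end{proposition}
\begin{proof}
By part~(\ref{it:bounded}) of Lemma~\ref{lem:matrix}, $\norm{Pf}\le\sum_{a,b}\abs{k_{ab}}\norm{f_b}_1\le8.1\norm f$. The same bound shows that the double series below converges absolutely. By the semigroup law and parts~(\ref{it:idempotent}) and~(\ref{it:triangular}),
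\begin{equation*}
(P^2f)_a=\sum_{b,c\,:\,t_b<t_c<t_a}k_{ac}k_{cb}\,C_{t_a-t_c}C_{t_c-t_b}f_b
=\sum_{b\,:\,t_b<t_a}\Bigl(\sum_ck_{ac}k_{cb}\Bigr)C_{t_a-t_b}f_b=(Pf)_a.
\end{equation*}
Finally, choose $a,b$ with $k_{ab}\ne0$ and put $v=t_a-t_b$. Let $A$ be the restriction of $P$ to the $b$th summand of $\E$, and let $Bf=f_a/k_{ab}$.
\end{proof}

\section{The Schur example}\label{sec:schur}

In this section we take
\begin{equation*}
\theta_j=j^{-1/2}\qquad(j\ge1).
\end{equation*}

\begin{proposition}\label{prop:dp}
For this choice, $P$ is a Dunford--Pettis operator.
\end{proposition}
\begin{proof}
Let $u>0$. For nonempty $F$, the eigenvalue in~\eqref{eq:walsh} is at most $(\max F)^{-u/2}$, so $C_u$ is compact on $L_2(G)$. It therefore maps bounded subsets of $L_\infty(G)$ to totally bounded subsets of $L_1(G)$.

For $M>0$, let $W_M=\{f\in\E:\abs{f_b}\le Mp_b\text{ for all }b\}$. As $f$ runs over $W_M$, the term with indices $a,b$ in~\eqref{eq:projection} stays in a totally bounded set and has norm at most $M\abs{k_{ab}}p_b$. Since $\sum_{a,b}\abs{k_{ab}}p_b<\infty$, the set $P(W_M)$ is totally bounded.

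Now let $(f^{(n)})$ be weakly null in $\E$ and let $\varepsilon>0$. By uniform integrability on $\D\times G$, there is an $M$ such that every $f^{(n)}$ lies within $\varepsilon$ of $W_M$. As $\varepsilon$ is arbitrary, the sequence $(Pf^{(n)})$ is totally bounded. It is also weakly null, so it tends to zero in norm.
\end{proof}

The failure of the Radon--Nikod\'ym property comes from Kakutani's classical computation for product measures~\cite{Kak}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:projection} and~\ref{prop:dp} provide the Dunford--Pettis projection and the bound on its norm. Since $P$ is the identity on its range $X$, this range has the Schur property.

For $s\in G$, define $d_n(s)\in L_1(G)$ by $d_n(s)(x)=\prod_{j\le n}(1+s_jx_j)$. Then $(d_n)$ is a martingale on $(G,m)$ with values in the unit sphere of $L_1(G)$, so $(Ad_n)$ is a uniformly bounded martingale in $X$. We show that it converges at no point $s$. By~\eqref{eq:walsh}, the function $g_n=BAd_n(s)=C_vd_n(s)$ is
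\begin{equation*}
g_n(x)=\prod_{j\le n}\bigl(1+j^{-v/2}s_jx_j\bigr).
\end{equation*}
It is nonnegative and has integral one. On the other hand, since $v<1$,
\begin{equation*}
\Bigl(\int_G\sqrt{g_n}\,dm\Bigr)^2=\prod_{j\le n}\frac{1+\sqrt{1-j^{-v}}}2
\le\prod_{j\le n}\Bigl(1-\frac{j^{-v}}4\Bigr)\longrightarrow0.
\end{equation*}
Thus $g_n\to0$ in measure while $\norm{g_n}_1=1$, and $(g_n)$ has no limit in $L_1(G)$. It follows that $(Ad_n(s))$ diverges, so $X$ fails the Radon--Nikod\'ym property.

A Schur space contains no copy of $L_1([0,1];\R)$. By Lemma~\ref{lem:lattice}, $X$ is not isomorphic to a Banach lattice.
\end{proof}

\section{The non-Schur example}\label{sec:non-schur}

We now take $\theta_j=1/2$ for all $j$, and write $Q$ for the projection~\eqref{eq:projection} and $X$ for its range. Bonami's inequality~\cite[Chapter~III, Theorem~3]{Bon} states that
\begin{equation}\label{eq:bonami}
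\norm{C_uf}_2\le\norm f_q,\qquad q=1+4^{-u}\in(1,2),\quad u>0.
\end{equation}
The complex case follows from the real one, since $\abs{C_uf}\le C_u\abs f$.

The square-function estimate in the next proof is modelled on~\cite[Section~5]{Acu}. We apply it directly to a supposed embedding of $L_1$, which makes the Enflo--Starbird criterion unnecessary.

\begin{proposition}\label{prop:no-L1}
No bounded real-linear map $U\colon L_1([0,1];\R)\to X$ is bounded below.
\end{proposition}
\begin{proof}
Let $I_{n,i}$, $1\le i\le2^n$, be the dyadic intervals of length $2^{-n}$. Put $w_n=\sum_i\varepsilon_i\ind_{I_{n,i}}$, where the $\varepsilon_i$ are independent uniform signs. Since $\norm{w_n}_1=1$, it suffices to prove that $\Ex\norm{Uw_n}\to0$.

Write $U_b$ for the $b$th coordinate of $U$. The functions $\sum_i\abs{U_b\ind_{I_{n,i}}}$ increase with $n$; let $g_b$ be their supremum. Then $\abs{U_bw_n}\le g_b$, and monotone convergence gives
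\begin{equation*}
\sum_b\norm{g_b}_1=\lim_n\sum_i\norm{U\ind_{I_{n,i}}}\le\norm U.
\end{equation*}
Because $U=QU$, we have
\begin{equation*}
\Ex\norm{Uw_n}\le\sum_{a,b\,:\,t_b<t_a}\abs{k_{ab}}\;\Ex\norm{C_{t_a-t_b}U_bw_n}_1.
\end{equation*}
The terms are dominated by the summable family $\abs{k_{ab}}\norm{g_b}_1$. So it is enough to show that $\Ex\norm{C_uU_bw_n}_1\to0$ for fixed $b$ and $u>0$.

Let $M>0$ and $f_{n,i}=\ind_{\{g_b\le M\}}U_b\ind_{I_{n,i}}$. Then $\abs{f_{n,i}}\le M$ and $\norm{f_{n,i}}_1\le2^{-n}\norm U$. Orthogonality of the signs and~\eqref{eq:bonami} give
\begin{equation*}
\Bigl(\Ex\Bigl\lVert C_u\sum_i\varepsilon_if_{n,i}\Bigr\rVert_1\Bigr)^2
\le\sum_i\norm{C_uf_{n,i}}_2^2
\le\sum_i\norm{f_{n,i}}_q^2
\le2^n\bigl(M^{q-1}2^{-n}\norm U\bigr)^{2/q},
\end{equation*}
which tends to zero because $q<2$. The difference $U_bw_n-\sum_i\varepsilon_if_{n,i}$ is bounded in modulus by $g_b\ind_{\{g_b>M\}}$. Hence
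\begin{equation*}
\limsup_n\Ex\norm{C_uU_bw_n}_1\le\int_{\{g_b>M\}}g_b\,dm,
\end{equation*}
and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non-schur}]
Proposition~\ref{prop:projection} gives $\norm Q\le8.1$. By Khintchine's inequality, the coordinate functions on $G$ span a copy of $\ell_2$ in $L_1(G)$. On this copy, $BA=C_v$ is multiplication by $2^{-v}$, so $A$ embeds it in $X$. In particular, $X$ fails the Schur property. Proposition~\ref{prop:no-L1} shows that $L_1[0,1]$ does not embed in $X$ over either field, and Lemma~\ref{lem:lattice} shows that $X$ is not isomorphic to a Banach lattice.
\end{proof}

\section{A similarity interpretation}\label{sec:similarity}

For finite $F\subset\N$, the vectors $(\xi_a\chi_F)_{a\in\D}$ with $\xi\in\ell_1(\D)$ form a $P$-invariant copy of $\ell_1(\D)$ in $\E$. On it, $P$ has the matrix
\begin{equation*}
\bigl(\theta_F^{\,t_a}\,k_{ab}\,\theta_F^{-t_b}\bigr)_{a,b\in\D}.
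\end{equation*}
So each Walsh frequency carries a projection that is diagonally similar to the same scalar idempotent. These similarities become badly conditioned as $\theta_F\to0$, but triangularity keeps the projections uniformly bounded. Strict triangularity makes them tend to zero in the strong operator topology, although each has norm at least one. This explains how $P$ can be Dunford--Pettis while acting nontrivially at every frequency. No finite matrix could play the role of $(k_{ab})$, since a finite strictly triangular matrix is nilpotent.

\par\medskip\noindent\textbf{AI statement.}
This note was written by an AI system. The Lean formalisation accompanying~\cite{Acu} does not cover the proofs given here.

\begin{thebibliography}{99}

\bibitem{Acu}
A.~Acuaviva, \emph{On complemented subspaces of $L_1[0,1]$}, preprint (2026), arXiv:2609.17283.

\bibitem{Bon}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), 335--402.

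\bibitem{dH}
D.~de Hevia, G.~Mart\'inez-Cervantes, A.~Salguero-Alarc\'on and P.~Tradacete, \emph{A negative solution to the complemented subspace problem for Banach lattices}, arXiv:2310.02196.

\bibitem{DU}
J.~Diestel and J.~J. Uhl, Jr., \emph{Vector Measures}, Mathematical Surveys, vol.~15, American Mathematical Society, Providence, RI, 1977.

\bibitem{ES}
P.~Enflo and T.~W. Starbird, \emph{Subspaces of $L^1$ containing $L^1$}, Studia Math. \textbf{65} (1979), 203--225.

\bibitem{Kak}
S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem{Lar}
D.~R. Larson, \emph{Nest algebras and similarity transformations}, Ann. of Math. (2) \textbf{121} (1985), 409--427.

\bibitem{LS}
D.~R. Lewis and C.~Stegall, \emph{Banach spaces whose duals are isomorphic to $\ell_1(\Gamma)$}, J. Funct. Anal. \textbf{12} (1973), 177--187.

\bibitem{LR}
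J.~Lindenstrauss and H.~P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. \textbf{7} (1969), 325--349.

\bibitem{Liu}
Z.~Liu, \emph{A decomposition theorem for operators on $L^1$}, J. Operator Theory \textbf{40} (1998), 3--34.

\bibitem{Pel60}
A.~Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Ros}
H.~P. Rosenthal, \emph{Convolution by a biased coin}, The Altgeld Book 1975/76, University of Illinois Functional Analysis Seminar.

\bibitem{Sch}
W.~Schachermayer, \emph{Some remarks on integral operators and equimeasurable sets}, Probability and Banach Spaces (Zaragoza, 1985), Lecture Notes in Math., vol.~1221, Springer, Berlin, 1986.

\end{thebibliography}

\end{document}
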